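# Conditional independence in symmetric stable laws and the classification of stable Markov processes and fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\alpha<2$. We prove that two jointly symmetric $\alpha$-stable families are conditionally independent given a finite-dimensional jointly stable vector if and only if the whole system splits linearly into two independent parts. No assumption is made on the spectral measure. We deduce a characterization of symmetric stable Markov processes. In particular, the two Ornstein–Uhlenbeck processes of Adler, Cambanis and Samorodnitsky are the only nontrivial stationary real examples. We also classify stationary vector-valued Markov processes, stationary Markov chains of every order, undirected graphical models, and nondegenerate stationary finite-range Markov fields on $\mathbb Z^d$.

## 1. Introduction

Throughout, $0<\alpha<2$. A family of real random variables is *SαS* if every finite linear combination of its members is symmetric $\alpha$-stable, possibly zero. Random variables that are equal almost surely are identified.

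### 1.1 Previous work

Doob [4] classified the stationary Gaussian Markov processes. Adler, Cambanis and Samorodnitsky [1] took up the SαS problem in 1990. They obtained necessary conditions for the Markov property, applied them to special classes of processes, and exhibited two stationary examples: the stable Ornstein–Uhlenbeck process and its time reversal. Dombry and Eyi-Minko [3] recorded that no complete characterization of SαS Markov processes was known. They solved the max-stable analogue for stationary real processes.

Other results in this area are as follows.

- Mixed causal–noncausal autoregressions are Markov [6, 7]. Stable linear structural equations give directed graphical models [9]. These results provide examples, but no converse.
- For a max-stable vector with a positive continuous density, conditional independence of two subvectors given the remaining coordinates forces their independence [10].
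- Stationary, time-reversible, infinitely divisible Markov chains with nonnegative integer values are classified in [13].
- Engelke, Ivanovs and Thøstesen [5] characterize conditional independence of the *sample paths* of a Lévy process through its Lévy measure. They show that this does not imply conditional independence at a fixed time, and remark that it is unclear how to characterize the latter.

We characterize ordinary conditional independence for all SαS laws and use it to solve the Markov problem. To my knowledge, the necessity parts of all the theorems below are new. The sufficiency parts are elementary or known.

### 1.2 Results

**Theorem 1.** *Let $(X,Y,Z)$ be SαS, where $Y$ is a finite-dimensional vector and $X,Z$ are arbitrary families. Then $X$ and $Z$ are conditionally independent given $Y$ if and only if there are constant matrices $A,B,C$ such that*
$$(X-AY,\;CY)\quad\text{and}\quad(Z-BY,\;Y-CY)\quad\text{are independent.}$$

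Here $A$ and $B$ have one row for each member of $X$ and $Z$, respectively.

A process indexed by a totally ordered set is *Markov* if, for every $t$, the families $(X_s)_{s\le t}$ and $(X_u)_{u\ge t}$ are conditionally independent given $X_t$. For a real process, call $t$ a *forward time* if there are numbers $a_u$ such that $(X_u-a_uX_t)_{u>t}$ is independent of $(X_s)_{s\le t}$. Define *backward times* by reversing the order.

**Theorem 2 (real Markov processes).**

*(a) A real SαS process is Markov if and only if every time is a forward time or a backward time.*

*(b) Let $T=\mathbb Z$ or $\mathbb R$. Up to time reversal and equality of finite-dimensional distributions, the stationary real SαS Markov processes on $T$ are exactly the following:*

- *i.i.d. families, constant processes, and, if $T=\mathbb Z$, the processes $(-1)^tX_0$;*
- *if $T=\mathbb Z$, the processes $\sum_{j\ge0}a^j\varepsilon_{t-j}$, with $0<|a|<1$ and $\varepsilon$ i.i.d. SαS;*
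- *if $T=\mathbb R$, the processes $\int_{-\infty}^t a^{t-s}\,dL_s$, with $0<a<1$ and $L$ an SαS Lévy process.*

No continuity or measurability is assumed in Theorem 2. In higher dimensions, forward and backward components can occur together and can share their noise.

**Theorem 3 (vector-valued Markov processes).** *Let $X$ be a stationary $\mathbb R^n$-valued SαS process on $T=\mathbb Z$ or $\mathbb R$, continuous in probability if $T=\mathbb R$. Then $X$ is Markov if and only if $X_t=M(F_t,G_t,D_t)$, where $M$ is an injective linear map and the three blocks, any of which may be absent, are as follows.*

- *If $T=\mathbb Z$, then*
$$F_t=\sum_{j\ge0}A^j\varepsilon_{t-j},\qquad G_t=\sum_{j\ge0}B^j\eta_{t+1+j},$$
*where the pairs $(\varepsilon_t,\eta_t)$ are i.i.d. SαS vectors and $A,B$ have spectral radius less than $1$.*
- *If $T=\mathbb R$, then*
$$F_t=\int_{-\infty}^t e^{(t-s)A}\,dL^1_s,\qquad G_t=\int_t^\infty e^{(s-t)B}\,dL^2_s,$$
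*where $(L^1,L^2)$ is an SαS Lévy process and the eigenvalues of $A,B$ have negative real parts.*
- *In both cases $D_t=R_tD_0$, where $D_0$ is an SαS vector independent of the driving noise and $(R_t)_{t\in T}$ is a one-parameter matrix group preserving its law.*

Next we consider graphs. The pairwise and global Markov properties have their usual meanings [8]. A *clique* is a set of pairwise adjacent vertices.

**Theorem 4 (graphical models).** *Let $X$ be an SαS vector with linearly independent coordinates, indexed by the vertices of a finite graph. The following are equivalent.*

1. *$X$ has the pairwise Markov property.*
2. *$X$ has the global Markov property.*
3. *There is an invertible matrix with row blocks $M_1,\dots,M_m$ such that $M_1X,\dots,M_mX$ are independent and the nonzero columns of each $M_j$ are indexed by a clique.*

Let $N\subset\mathbb Z^d$ be finite, with $0\in N=-N$. Declare distinct sites $u,v$ adjacent if $u-v\in N$. A field $X$ is *$N$-Markov* if, for every finite $\Lambda$, the families $X_\Lambda$ and $X_{\Lambda^c}$ are conditionally independent given $X_{(\Lambda+N)\setminus\Lambda}$. We write $*$ for convolution and $\delta_u$ for the indicator of $\{u\}$.

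**Theorem 5 (Markov fields).** *Let $(X_u)_{u\in\mathbb Z^d}$ be a stationary SαS field whose variables are linearly independent. Then $X$ is $N$-Markov if and only if*
$$X=c*\varepsilon+D,\qquad \varphi*c=\delta_0,\qquad\varphi*D=0,$$
*where $\varphi$ is supported on a clique, $\sum_u|c(u)|^\alpha<\infty$, the $\varepsilon_u$ are i.i.d. nonzero SαS variables, and $D$ is a stationary SαS field independent of $\varepsilon$. In particular, $\varphi*X=\varepsilon$.*

It follows that the massive Gaussian free field has no stable analogue in dimension $d\ge2$:

**Corollary 6.** *If a field as in Theorem 5 is Markov for the nearest-neighbour graph, then $X_u=\sum_{j\ge0}a^j\varepsilon_{u-je}$ for some $|a|<1$, some signed coordinate vector $e$, and some i.i.d. SαS field $\varepsilon$. Thus the field consists of independent chains along parallel lines.*

Write $\theta$ for the shift, $\theta X_t=X_{t+1}$.

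**Corollary 7.** *A stationary real SαS sequence is Markov of order $k$ if and only if there is a nonzero real polynomial $\varphi$ of degree at most $k$ such that either*

- *$\varphi(\theta^{-1})X=0$, or*
- *$\varphi$ has no zero on the unit circle and $\varphi(\theta^{-1})X$ is a nonzero i.i.d. sequence.*

The proof of Theorem 1 first turns conditional independence into an identity between two minimization problems, using Parseval's formula and scaling. Scaling is also used to isolate exponential terms in the max-stable arguments of [3, 10]. We then solve this identity, by basis exchange when $\alpha\le1$ and by a descent argument for the Legendre transform when $\alpha>1$. Section 6 shows that neither symmetry nor finite dimensionality of $Y$ can be dropped.

## 2. Independence and splitting projections

Let $H$ be the algebraic linear span of an SαS family. Define $\psi:H\to[0,\infty)$ by $\mathbb E e^{ih}=e^{-\psi(h)}$. Then $\psi(\lambda h)=|\lambda|^\alpha\psi(h)$, and $\psi(h)=0$ only for $h=0$.

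We regard the elements of a finite-dimensional subspace $E\subset H$ as linear functions on its dual $E^*$. The spectral representation theorem [11, Theorems 2.1.5 and 2.4.3] gives a finite measure $\Gamma$ on a unit sphere of $E^*$ such that
$$\psi(e)=\int_S|e(s)|^\alpha\,\Gamma(ds)\qquad(e\in E),\qquad S=\operatorname{supp}\Gamma .$$
The set $S$ spans $E^*$, and $\psi(e)\ge c|e|^\alpha$ on $E$ for some $c>0$. By Fourier inversion, every basis of $E$ has a bounded joint density.

Write $x\perp y$ if $x,y\in H$ are independent. Call a linear projection $P$ of $H$ *splitting* if $PH$ and $(I-P)H$ are independent. In that case
$$\psi(h)=\psi(Ph)+\psi(h-Ph).\tag{1}$$

Part (a) of the next lemma is classical [11]. Part (b) is a version of the commutativity of $L^p$-projections for $p\neq2$; see [2].

**Lemma 8.**

*(a) For $x,y\in E$, we have $x\perp y$ if and only if $xy=0$ on $S$. Hence $\{y\in H:y\perp x\}$ is a linear subspace. Moreover, subspaces of $H$ are mutually independent as soon as any two elements taken from different subspaces are independent.*

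*(b) Splitting projections commute, and their products are splitting. If $\dim H<\infty$, there are only finitely many of them.*

*Proof.* (a) Independence gives $\psi(x+y)+\psi(x-y)=2\psi(x)+2\psi(y)$. For real $a,b$,
$$|a+b|^\alpha+|a-b|^\alpha\le2(a^2+b^2)^{\alpha/2}\le2|a|^\alpha+2|b|^\alpha,$$
and the last inequality is strict if $ab\ne0$. So $xy=0$ $\Gamma$-almost everywhere, and on all of $S$ by continuity. Conversely, $\psi$ is additive on functions with disjoint supports, so their joint characteristic function factorizes. The remaining assertions follow.

(b) Let $P,Q$ be splitting and $x\in PH$. Put $y=Qx$ and $z=y-Py$, and work in a finite-dimensional space containing $x,y,z$. Since $y\perp x-y$, the function $y$ vanishes on $S$ wherever $x$ does. Since $z\perp x$, it follows that $zy=0$ on $S$. Also $z\cdot Py=0$ on $S$. Hence $z^2=0$ on $S$, and $z=0$.

Thus $Q$ preserves $PH$. Likewise it preserves $(I-P)H$, so $PQ=QP$. The range of $PQ$ is $PH\cap QH$ and its kernel is $\ker P+\ker Q$. These are independent by (a). Finally, commuting projections of a finite-dimensional space are simultaneously diagonalizable, so there are finitely many. ∎

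The splitting projections therefore form a Boolean algebra, in which $P\le Q$ means $PQ=P$. An *atom* is a minimal nonzero splitting projection. If $\Pi$ is an atom and $P$ is splitting, then $\Pi\le P$ or $\Pi\le I-P$. Distinct atoms have product zero, and their ranges are mutually independent.

## 3. Proof of Theorem 1

We prove the following coordinate-free statement.

**Theorem 1′.** *Let $H=U+W$, and let $V\subset U\cap W$ be a finite-dimensional subspace. Then $U$ and $W$ are conditionally independent given $V$ if and only if $U\cap W=V$ and*
$$H=U'\oplus W'\quad\text{for some independent subspaces }U'\subset U,\ W'\subset W.\tag{2}$$

Call a splitting projection $P$ *admissible* for $(U,W)$ if $PH\subset U$ and $(I-P)H\subset W$. Condition (2) says that an admissible projection exists. If $P$ is admissible and $U\cap W=V$, then
$$(I-P)U\subset V,\qquad PW\subset V,\qquad V=PV\oplus(I-P)V.\tag{3}$$

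Two independent families remain independent after conditioning on a function of the first and a function of the second. This proves sufficiency in Theorem 1, and, with (3), in Theorem 1′.

To deduce necessity in Theorem 1, take $U=\operatorname{span}(X,Y)$, $W=\operatorname{span}(Y,Z)$ and $V=\operatorname{span}Y$. Apply an admissible $P$ coordinatewise. By (3), there are matrices with $PX=X-AY$, $PY=CY$ and $(I-P)Z=Z-BY$, as required.

It remains to prove necessity in Theorem 1′. Assume that $U$ and $W$ are conditionally independent given $V$, and let $Y$ now list a basis of $V$.

Any $h\in U\cap W$ is conditionally independent of itself, so it is a measurable function of $Y$. If $h\notin V$, then $(h,Y)$ has a density, which is impossible because a graph is Lebesgue-null. Hence $U\cap W=V$.

In Sections 3.1–3.3 we assume that $H=E$ is finite-dimensional.

### 3.1 A variational identity

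**Lemma 9.** *For every $e\in E$,*
$$\min_{v\in V}\big[\psi(e-v)+\psi(v)\big]=\min_{\substack{u\in U,\ w\in W\\ u+w=e}}\big[\psi(u)+\psi(w)\big].\tag{4}$$

*Proof.* If $V=\{0\}$, this follows from independence. Otherwise let $p$ be the density of $Y$, and for $h\in E$ put
$$g_h(y)=\mathbb E[e^{ih}\mid Y=y]\,p(y).$$
Then $g_h\in L^1\cap L^\infty$. Identify a frequency $\tau$ with $v=\tau\cdot Y\in V$. The Fourier transform of $g_h$ is
$$\widehat g_h(v)=\mathbb Ee^{i(h+v)}=e^{-\psi(h+v)}.$$

Write $e=u+w$ with $u\in U$ and $w\in W$. Conditional independence gives $g_eg_0=g_ug_w$ almost everywhere. Integrating in $y$ and applying Parseval's formula, we obtain
$$\int_V\exp\{-\psi(e-v)-\psi(v)\}\,dv=\int_V\exp\{-\psi(u-v)-\psi(w+v)\}\,dv.$$
Apply this to $t^{1/\alpha}u$ and $t^{1/\alpha}w$, and rescale $v$. For every $t>0$,
$$\int_V\exp\{-t[\psi(e-v)+\psi(v)]\}\,dv=\int_V\exp\{-t[\psi(u-v)+\psi(w+v)]\}\,dv.$$

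Both brackets are continuous in $v$ and bounded below by $c|v|^\alpha-c'$ with $c>0$. Applying $-t^{-1}\log$ and letting $t\to\infty$ shows that they have the same minimum. Since $U\cap W=V$, the pairs $(u-v,w+v)$ are all the decompositions of $e$. ∎

### 3.2 The case $0<\alpha\le1$

Take $v=0$ on the left of (4). It follows that every $e\in E$ can be written as $u+w$, with $u\in U$ and $w\in W$, so that $\psi(u)+\psi(w)\le\psi(u+w)$. For real $a,b$ we have $|a+b|^\alpha\le|a|^\alpha+|b|^\alpha$, strictly if $ab<0$. Hence this decomposition satisfies
$$uw\ge0\quad\text{on }S.\tag{5}$$

Call a basis $s_1,\dots,s_n$ of $E^*$ a *frame* if it is contained in $S$. Let $e_1,\dots,e_n\in E$ be its dual basis. Decompose $e_i=u+w$ as in (5). For $j\ne i$ we have $u(s_j)+w(s_j)=0$, so $u(s_j)=w(s_j)=0$. Thus $u$ and $w$ are multiples of $e_i$, not both zero. Consequently,
$$e_i\in U\cup W\quad\text{for every frame and every }i.\tag{6}$$

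We finish with a shortest-path exchange argument of the kind used in matroid theory. Given a frame, join distinct indices $i,j$ if $e_i(s)e_j(s)\ne0$ for some $s\in S$. A *crossing* is a path from an index $i$ with $e_i\notin W$ to an index $j$ with $e_j\notin U$.

We claim that no frame has a crossing. Otherwise choose a shortest crossing among all frames, and label its vertices $1,2,\dots,m$. By (6), $m\ge2$ and $e_1\in U\setminus W$. By minimality, $e_2\in W$.

Choose $s\in S$ with $e_1(s)e_2(s)\neq0$. Replacing $s_1$ by $s$ gives a new frame, with dual basis
$$e_1'=\frac{e_1}{e_1(s)},\qquad e_k'=e_k-\frac{e_k(s)}{e_1(s)}\,e_1\quad(k\ne1).$$
Then $e_2'\notin W$ and $e_m'\notin U$.

For $2\le k<m$, choose $s'\in S$ with $e_k(s')e_{k+1}(s')\ne0$. We must have $e_1(s')=0$, since otherwise $1,k+1,\dots,m$ would be a shorter crossing. Hence $e'_k(s')e'_{k+1}(s')\ne0$. So $2,\dots,m$ is a crossing for the new frame, contradicting minimality. This proves the claim.

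Now fix any frame. Let $\mathcal I$ be the union of the connected components that contain an index $i$ with $e_i\notin W$. Put
$$U'=\operatorname{span}(e_i:i\in\mathcal I),\qquad W'=\operatorname{span}(e_j:j\notin\mathcal I).$$
Then $W'\subset W$ by construction, and $U'\subset U$ by the claim. No edge leaves $\mathcal I$, so $U'$ and $W'$ are independent by Lemma 8. This proves (2).

### 3.3 The case $1<\alpha<2$

Put $\Phi=\psi/\alpha$, $q=\alpha/(\alpha-1)$ and $\gamma=\alpha-1\in(0,1)$. Write $x^{\langle\gamma\rangle}=|x|^\gamma\operatorname{sign}x$. The function $\Phi$ is $C^1$, strictly convex and superlinear, with
$$\nabla\Phi(e)=\int_S e(s)^{\langle\gamma\rangle}\,s\;\Gamma(ds)\in E^*.$$
Its Legendre transform $\Phi^*(\zeta)=\sup_{e\in E}[e(\zeta)-\Phi(e)]$ is therefore also $C^1$, strictly convex and superlinear. The maps $\nabla\Phi$ and $\nabla\Phi^*$ are mutually inverse homeomorphisms. Write $e_\zeta=\nabla\Phi^*(\zeta)\in E$. Then
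$$e_0=0,\qquad e_\zeta(\zeta)=\psi(e_\zeta)=q\,\Phi^*(\zeta).\tag{7}$$

For a subspace $G\subset E$, let $G^\circ\subset E^*$ be its annihilator. We write $e\equiv e'$ if $e-e'\in U$.

**Step 1: the dual identity.** Put $\Phi^*_G(\zeta)=\sup_{e\in G}[e(\zeta)-\Phi(e)]$. This function is invariant under translations by $G^\circ$. Dividing (4) by $\alpha$ and taking Legendre transforms gives
$$\Phi^*+\Phi_V^*=\Phi_U^*+\Phi_W^*.$$
Thus $\Phi^*$ is the sum of the $U^\circ$-invariant function $\Phi_U^*$ and the $W^\circ$-invariant function $\Phi_W^*-\Phi_V^*$.

For $b\in U^\circ$, the function $\zeta\mapsto\Phi^*(\zeta+tb)-\Phi^*(\zeta)$ is therefore $W^\circ$-invariant. Differentiating at $t=0$ gives $e_{\zeta+a}(b)=e_\zeta(b)$ for all $a\in W^\circ$ and $b\in U^\circ$. In other words, the linear subspace
$$K=\{a\in E^*:\ e_{\zeta+ta}\equiv e_\zeta\ \text{ for all }\zeta\in E^*,\ t\in\mathbb R\}$$
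contains $W^\circ$. Taking $\zeta=0$ shows that $e_a\in U$ for every $a\in K$.

Fix $a\in K$ and put $S_a=\{s\in S:e_a(s)\ne0\}$. The next two steps show that
$$S_a\subset K.\tag{8}$$

**Step 2: deleting $S_a$.** Define $J:E^*\to E^*$ by
$$J\zeta=\int_{S\setminus S_a}e_\zeta(s)^{\langle\gamma\rangle}\,s\;\Gamma(ds).$$
We claim that
$$e_{J\zeta}\equiv e_\zeta\qquad(\zeta\in E^*).\tag{9}$$

The function $e_a$ vanishes on $S\setminus S_a$, and $\nabla\Phi(\lambda e_a)=\lambda^\gamma a$ for $\lambda>0$. Hence
$$\nabla\Phi(\lambda e_a+e_\zeta)=J\zeta+\lambda^\gamma a+r_\lambda,$$
where
$$r_\lambda=\int_{S_a}\Big[(\lambda e_a(s)+e_\zeta(s))^{\langle\gamma\rangle}-(\lambda e_a(s))^{\langle\gamma\rangle}\Big]s\;\Gamma(ds).$$
Since $\gamma<1$, the bracket is bounded in absolute value by $2|e_\zeta(s)|^\gamma$ and tends to zero at every point of $S_a$ as $\lambda\to\infty$. So $r_\lambda\to0$.

Using first $e_a\in U$ and then $a\in K$, we get
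$$e_\zeta\equiv\lambda e_a+e_\zeta=e_{J\zeta+\lambda^\gamma a+r_\lambda}\equiv e_{J\zeta+r_\lambda}.$$
Letting $\lambda\to\infty$ proves (9).

**Step 3: descent.** Let $\mathcal L=\operatorname{span}S_a$. Fix $\zeta$, and let $\zeta_k=J^k\zeta$. Since $\zeta_k=\nabla\Phi(e_{\zeta_k})$, the difference $\zeta_k-\zeta_{k+1}$ is an integral over $S_a$ and lies in $\mathcal L$. So all $\zeta_k$ lie in $\zeta+\mathcal L$.

By Young's inequality, for every $e\in E$,
$$e(\zeta_{k+1})=\int_{S\setminus S_a}e\,e_{\zeta_k}^{\langle\gamma\rangle}\,d\Gamma\le\Phi(e)+\frac1q\int_{S\setminus S_a}|e_{\zeta_k}|^\alpha\,d\Gamma.$$
Subtract $\Phi(e)$, take the supremum over $e$, and use (7). This gives
$$\Phi^*(\zeta_{k+1})\le\Phi^*(\zeta_k)-\frac1q\int_{S_a}|e_{\zeta_k}|^\alpha\,d\Gamma.$$
Thus $(\zeta_k)$ is bounded, and $\int_{S_a}|e_{\zeta_k}|^\alpha d\Gamma\to0$.

Let $\bar\zeta\in\zeta+\mathcal L$ be a limit point. Then $e_{\bar\zeta}=0$ almost everywhere on $S_a$. As $S_a$ is relatively open in the support of $\Gamma$, the function $e_{\bar\zeta}$ vanishes on all of $S_a$, and hence on $\mathcal L$. This says that $\bar\zeta$ is a critical point of the strictly convex function $\Phi^*$ restricted to $\zeta+\mathcal L$. So $\bar\zeta$ is the unique minimizer there, and it depends only on the coset $\zeta+\mathcal L$.

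By (9) and continuity, $e_\zeta\equiv e_{\bar\zeta}$. Hence $e_\zeta$ is constant modulo $U$ on every coset of $\mathcal L$. This means that $\mathcal L\subset K$, which proves (8).

**Step 4: the splitting.** Put
$$U'=\operatorname{span}\{e_a:a\in K\},\qquad W'=\{e\in E:e|_K=0\}.$$
By Step 1, $U'\subset U$ and $W'\subset W$. By (8), the elements of $U'$ vanish on $S\setminus K$. The elements of $W'$ vanish on $S\cap K$. So $U'$ and $W'$ are independent, and in particular $U'\cap W'=\{0\}$.

Suppose that $\zeta\in E^*$ annihilates $U'+W'$. Since it annihilates $W'$, it lies in $K$. Then $e_\zeta\in U'$, so $e_\zeta(\zeta)=0$, and $\zeta=0$ by (7). Hence $U'+W'=E$, which proves (2).

### 3.4 Arbitrary $U$ and $W$

Consider the directed set of pairs $(U_0,W_0)$ of finite-dimensional spaces with $V\subset U_0\subset U$ and $V\subset W_0\subset W$. Each pair has a nonempty set of admissible projections of $U_0+W_0$. This set is finite by Lemma 8(b).

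By (3), an admissible projection for a larger pair restricts to an admissible projection for a smaller pair. An inverse limit of nonempty finite sets is nonempty, so there is a consistent choice of projections. It defines an admissible projection of $H$. This completes the proof of Theorems 1′ and 1. ∎

## 4. Markov processes

In this section $V_t$ is the span of the coordinates of $X_t$, and
$$U_t=\sum_{s\le t}V_s,\qquad W_t=\sum_{u\ge t}V_u,\qquad H=U_t+W_t.$$
A projection is *admissible at $t$* if it is admissible for $(U_t,W_t)$.

### Proof of Theorem 2

(a) Sufficiency is immediate. Conversely, let $X$ be Markov and let $P$ be admissible at $t$. By (3), $P$ preserves $V_t$, which has dimension at most one. So $PX_t=X_t$ or $PX_t=0$.

In the first case, (3) gives $(I-P)U_t=(I-P)V_t=\{0\}$, so $U_t\subset PH$. It also gives $PX_u=a_uX_t$ for $u>t$. Hence $X_u-a_uX_t\in(I-P)H$, and $t$ is a forward time. In the second case, $t$ is a backward time by symmetry.

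(b) We may assume $X_0\neq0$. After reversing time if necessary, $0$ is a forward time. By stationarity there are numbers $a(h)$, $h>0$, such that
$$X_{t+h}-a(h)X_t\ \text{ is independent of }U_t\quad\text{for all }t.\tag{10}$$
These numbers are unique by Lemma 8(a), since $X_0$ is not independent of itself. Also
$$\psi(X_h-a(h)X_0)=(1-|a(h)|^\alpha)\,\psi(X_0),\tag{11}$$
so $|a(h)|\le1$. The variable
$$X_{h+k}-a(k)a(h)X_0=(X_{h+k}-a(k)X_h)+a(k)(X_h-a(h)X_0)$$
is independent of $U_0$. Uniqueness gives $a(h+k)=a(h)a(k)$.

If $T=\mathbb Z$, then $a(h)=a^h$ with $|a|\le1$. If $T=\mathbb R$, then $a(h)=a(h/2)^2\ge0$. So $a(\cdot)$ is nonincreasing and multiplicative, and $a(h)=a^h$ with $0\le a\le1$.

Relations (10) and (11) determine all finite-dimensional distributions from $a$ and $\psi(X_0)$. The listed processes satisfy (10) and realize all these parameter values. They are Markov by (a). ∎

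### Proof of Theorem 3

Write $A_h=A^h$ if $T=\mathbb Z$ and $A_h=e^{hA}$ if $T=\mathbb R$, and similarly for $B$.

*Sufficiency.* Fix $t$. The noise up to time $t$, the noise after time $t$, and $D_t$ are independent. The vector $F_t$ is a function of the first, and $G_t$ is a function of the second. So the two parts of the noise remain independent given $(F_t,G_t,D_t)$. Since $M$ is injective, this is the same as conditioning on $X_t$.

For $s\le t$, both $F_s$ and $G_s-B_{t-s}G_t$ are functions of the noise up to time $t$. Hence the past of $X$ is a function of that noise and $X_t$. Similarly, the future is a function of the later noise and $X_t$. Thus $X$ is Markov.

*Necessity.* By stationarity, time shifts define linear bijections $\theta_h$ of $H$ that preserve joint laws.

**Step 1: a monotone family of projections.** If $P,P'$ are admissible at $0$, then so is $PP'$, because $I-PP'=(I-P)+(I-P')P$. Choose $P_0$ admissible at $0$ with $\dim P_0V_0$ minimal.

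For any $P$ admissible at $0$, we have $PP_0V_0\subset P_0V_0$, and equality holds by minimality. Hence $Q=P_0(I-P)$ vanishes on $V_0$. Its range lies in $U_0\cap W_0=V_0$, so $Q=Q^2=0$. Thus $P_0$ is the least projection admissible at $0$.

It follows that $P_t=\theta_tP_0\theta_{-t}$ is the least projection admissible at $t$. For $s<t$, the product $P_sP_t$ is admissible at $s$, since $W_t\subset W_s$. Therefore
$$P_s\le P_t\qquad(s\le t).$$
By Lemma 8, the spaces $(P_t-P_s)H$ belonging to disjoint intervals $(s,t]$ are mutually independent. Their span is independent of
$$H_\infty=\bigcap_tP_tH+\bigcap_t(I-P_t)H.$$

**Step 2: two semigroups.** Let $f_0$ and $g_0$ be column vectors listing bases of $P_0V_0$ and $(I-P_0)V_0$. Put $f_t=\theta_tf_0$ and $g_t=\theta_tg_0$. Their entries together form a basis of $V_t$, so $X_t$ is a fixed injective linear image of $(f_t,g_t)$.

By (3) and stationarity, there are unique matrices $\widetilde A_h,\widetilde B_h$ such that
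$$P_sf_t=\widetilde A_{t-s}f_s,\qquad(I-P_t)g_s=\widetilde B_{t-s}g_t\qquad(s\le t).$$
Monotonicity of $(P_t)$ shows that these are semigroups. For every coefficient vector $c$, (1) gives
$$\psi(c\cdot\widetilde A_hf_0)\le\psi(c\cdot f_0),\qquad \psi\big(c\cdot(\widetilde A_h-I)f_0\big)\le\psi\big(c\cdot(f_h-f_0)\big).$$
So $(\widetilde A_h)$ is bounded, and it is continuous if $T=\mathbb R$.

By the real Jordan form, we may choose the basis so that $\widetilde A_h=A_h\oplus O_h$, where $A_h$ decays exponentially and $O_h$ is orthogonal. Write $f_t=(F_t,D'_t)$ accordingly. The function
$$h\longmapsto\psi\big(P_{-h}(c\cdot D_0')\big)=\psi(c\cdot O_hD_0'),\qquad h\ge0,$$
is nonincreasing by (1). Since $O_h\to I$ along some sequence $h\to\infty$, this function is constant. By (1) again, $P_{-h}D_0'=D_0'$. Hence the entries of $D'_t$ lie in $\bigcap_sP_sH$, and $D_t'=O_{t-s}D_s'$ for $s\le t$.

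The same argument applied to $\widetilde B$ splits $g_t=(G_t,D_t'')$ and gives an exponentially decaying semigroup $B_h$. The process $D=(D',D'')$ is stationary, has the form $R_tD_0$, and has entries in $H_\infty$. For $s\le t$,
$$F_t-A_{t-s}F_s=(P_t-P_s)F_t,\qquad G_s-B_{t-s}G_t=(P_t-P_s)G_s.\tag{12}$$

**Step 3: the noise.** If $T=\mathbb Z$, put $\varepsilon_t=F_t-AF_{t-1}$ and $\eta_t=G_{t-1}-BG_t$. By (12), Step 1 and stationarity, these pairs are i.i.d. and independent of $D$. Iterating the two recursions gives the stated series.

If $T=\mathbb R$, put $\Xi_t=(e^{-tA}F_t,\,-e^{tB}G_t)$. By (12), the entries of $\Xi_t-\Xi_s$ lie in $(P_t-P_s)H$. So $\Xi$ has independent increments, and these are independent of $D$. Being continuous in probability, $\Xi$ has a càdlàg version [12, Theorem 11.5]. Hence so does $(F,G)$. Define
$$L^1_t=F_t-F_0-A\int_0^tF_r\,dr,\qquad L_t^2=G_0-G_t-B\int_0^tG_r\,dr.$$
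These formulas show that $L=(L^1,L^2)$ is SαS and has stationary increments. Integration by parts gives $dL_t=\operatorname{diag}(e^{tA},e^{-tB})\,d\Xi_t$. Therefore $L$ is a Lévy process independent of $D$, and
$$F_t-e^{(t-s)A}F_s=\int_s^te^{(t-r)A}\,dL_r^1,\qquad G_s-e^{(t-s)B}G_t=\int_s^te^{(r-s)B}\,dL_r^2.$$
Let $s\to-\infty$ in the first identity and $t\to\infty$ in the second. ∎

## 5. Markov fields

When the variables $X_i$ are linearly independent, they form a basis of their span $H$. We say that a subspace of $H$ *involves* the site $i$ if one of its elements has a nonzero coefficient of $X_i$.

### Proof of Theorem 4

Assume condition 1. Let $\Pi_1,\dots,\Pi_m$ be the atoms of the finite Boolean algebra of splitting projections. Then $H=\bigoplus_j\Pi_jH$, and the summands are independent.

Let $i,k$ be distinct nonadjacent vertices. The pairwise Markov property and Theorem 1′ give an admissible projection $P$ for
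$$U=\operatorname{span}(X_l:l\ne k),\qquad W=\operatorname{span}(X_l:l\ne i).$$
Each atom lies below $P$ or below $I-P$. So no $\Pi_jH$ involves both $i$ and $k$. Choosing a basis $M_jX$ of each $\Pi_jH$ gives condition 3.

Under condition 3, the density of $X$ is a constant multiple of $\prod_jp_j(M_jx)$, where $p_j$ is the density of $M_jX$. It therefore factorizes over cliques. Factorization implies the global Markov property, which implies the pairwise one [8, Proposition 3.8]. ∎

### Proof of Theorem 5

*Necessity.* For each site $i$, the Markov property with $\Lambda=\{i\}$ and Theorem 1′ give a splitting projection $P_i$ with
$$P_iH\subset\operatorname{span}(X_u:u\in i+N),\qquad(I-P_i)H\subset\operatorname{span}(X_u:u\ne i).$$
Thus $P_0$ is nonzero and has finite rank. Choose an atom $\Pi\le P_0$, and let $C$ be the finite nonempty set of sites involved in $\Pi H$.

If $i\in C$, then $\Pi\le I-P_i$ is impossible. So $\Pi\le P_i$, and $C\subset i+N$. Hence $C$ is a clique.

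Let $\theta_v$ be the shifts of $H$. The atoms $\Pi_v=\theta_v\Pi\theta_{-v}$ are distinct, because their ranges involve the distinct sets $C+v$. Their pairwise products therefore vanish, and their ranges are mutually independent.

Next we show that $\Pi$ has rank one. Take two elements $\varepsilon_0\ne0$ and $\varepsilon_0'$ of $\Pi H$. Their shifts form fields $\varepsilon=\varphi*X$ and $\varepsilon'=\varphi'*X$, where $\varphi,\varphi'$ are supported on the clique $-C$. Convolution is commutative, so $\varphi'*\varepsilon=\varphi*\varepsilon'$. Evaluate at a site $v$ with $\varphi(v)\ne0$ and apply $\Pi$. This gives
$$\varphi'(v)\,\varepsilon_0=\varphi(v)\,\varepsilon_0'.$$
Thus $\Pi H=\mathbb R\varepsilon_0$, and $\varepsilon$ is an i.i.d. field.

Define $c$ by $\Pi X_u=c(u)\varepsilon_0$. Then $\Pi_vX_u=c(u-v)\varepsilon_v$. By (1), $\psi(\varepsilon_0)\sum_u|c(u)|^\alpha\le\psi(X_0)$, so the series defining $c*\varepsilon$ converge in probability. Applying $\Pi$ to $\varphi*X=\varepsilon$ gives $\varphi*c=\delta_0$.

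Put $D=X-c*\varepsilon$. This is a stationary SαS field with $\varphi*D=0$. For every finite $K\subset\mathbb Z^d$, the field $\big(X_u-\sum_{v\in K}\Pi_vX_u\big)_u$ is independent of $(\varepsilon_v)_{v\in K}$. Letting $K\uparrow\mathbb Z^d$ shows that $D$ is independent of $\varepsilon$.

*Sufficiency.* We have $\varepsilon=\varphi*X$. Fix a finite $\Lambda$, and let $K$ be the finite set of $v$ such that $\varepsilon_v$ involves a site of $\Lambda$. Put
$$\rho_u=X_u-\sum_{v\in K}c(u-v)\varepsilon_v,\qquad U'=\operatorname{span}(\varepsilon_v:v\in K),\qquad W'=\operatorname{span}(\rho_u:u\in\mathbb Z^d).$$
The spaces $U'$ and $W'$ are independent and span $H$. Since $\varphi$ is supported on a clique, $U'\subset U:=\operatorname{span}X_{\Lambda+N}$.

For $i\in\Lambda$, the coefficient of $X_i$ in $\rho_u$ is $(\delta_0-c*\varphi)(u-i)=0$. So $W'\subset W:=\operatorname{span}X_{\Lambda^c}$. Linear independence gives $U\cap W=\operatorname{span}X_{(\Lambda+N)\setminus\Lambda}$, and Theorem 1′ applies. ∎

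### Proof of Corollary 6

The nonempty cliques are single sites and edges. After shifting and rescaling $\varepsilon$, we may take $\varphi=\delta_0-a\delta_e$, where $|a|\le1$ and $e$ is a signed coordinate vector.

Then $c(u)=\delta_0(u)+a\,c(u-e)$. Since $c$ tends to zero at infinity, iteration gives $c=\sum_{j\ge0}a^j\delta_{je}$, and so $|a|<1$. Finally, $D_u=aD_{u-e}$ and stationarity force $D=0$. ∎

### Proof of Corollary 7

*Necessity.* Suppose first that the $X_t$ are linearly dependent. By stationarity they satisfy a linear recurrence, so the variables on any half-line span $H$. The conclusion $U\cap W=V$ of Theorem 1′ then gives $H=\operatorname{span}(X_1,\dots,X_k)$. Hence $X_0,\dots,X_k$ are linearly dependent, which is the first alternative.

Now suppose that the $X_t$ are linearly independent. A Markov chain of order $k$ is $N$-Markov for $N=\{-k,\dots,k\}$. Theorem 5 gives $\varphi*X=\varepsilon$, and after a shift $\varphi$ is supported in $\{0,\dots,k\}$. Near $+\infty$ and near $-\infty$, the sequence $c$ satisfies a constant-coefficient linear recurrence and tends to zero. It therefore decays exponentially. Taking Fourier series in $\varphi*c=\delta_0$ shows that the polynomial $\sum_j\varphi(j)z^j$ has no zero on the unit circle.

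*Sufficiency* (compare [6, 7]). In the first alternative, $k$ consecutive values determine the sequence. In the second, we may shift the i.i.d. sequence and write
$$\varphi_1(\theta^{-1})\,\varphi_2(\theta)X=\varepsilon,$$
where $\varphi_1,\varphi_2$ have no zeros in the closed unit disc, and their degrees $r,s$ satisfy $r+s\le k$. The $X_t$ are linearly independent, because a linear relation among them would give one among the $\varepsilon_t$.

Put $u_t=\varphi_2(\theta)X_t$ and $w_t=\varphi_1(\theta^{-1})X_t$. Inverting the filters shows that $u_t$ is a function of $(\varepsilon_j)_{j\le t}$ and $w_t$ is a function of $(\varepsilon_j)_{j\ge t}$. So the spaces
$$U'=\operatorname{span}(u_t:t\le0),\qquad W'=\operatorname{span}(w_t:t\ge1)$$
are independent.

The recursions $\varphi_1(\theta^{-1})u=\varepsilon=\varphi_2(\theta)w$ show that $U'+W'$ contains every $\varepsilon_t$, and then every $u_t$ and $w_t$. Since $\varphi_1(z^{-1})$ and $\varphi_2(z)$ are coprime Laurent polynomials, it contains every $X_t$. Finally, $U'\subset\operatorname{span}(X_t:t\le s)$ and $W'\subset\operatorname{span}(X_t:t>s-k)$. Theorem 1′ and stationarity give the Markov property of order $k$. ∎

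## 6. The hypotheses of Theorem 1

**Symmetry cannot be dropped.** Let $\alpha<1$, and let $Y>0$ satisfy $\mathbb Ee^{-\lambda Y}=e^{-\lambda^\alpha}$. Let $\xi_1,\xi_2$ be standard Cauchy variables, independent of each other and of $Y$. The vector $(X,Y,Z)=(\xi_1Y,Y,\xi_2Y)$ has characteristic function
$$\exp\{-(|u|+|w|-iv)^\alpha\},$$
so it is strictly $\alpha$-stable. Clearly $X$ and $Z$ are conditionally independent given $Y$.

A splitting as in Theorem 1 would force $C\in\{0,1\}$. Then $(\xi_1-A)Y$ or $(\xi_2-B)Y$ would be independent of $Y$, which is false. I do not know whether Theorem 1 extends to all skewed stable laws with $\alpha\ge1$.

**The conditioning vector must be finite-dimensional.** Let $\sigma^2$ be positive strictly $(\alpha/2)$-stable, and let $\xi,\xi',\xi_1,\xi_2,\dots$ be i.i.d. standard normal variables independent of $\sigma$. Put $X=\sigma\xi$, $Z=\sigma\xi'$ and $Y=(\sigma\xi_n)_{n\ge1}$. This family is SαS.

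By the law of large numbers, $Y$ determines $\sigma$, so $X$ and $Z$ are conditionally independent given $Y$. However, $\psi^{2/\alpha}$ is a quadratic form on the span of the family. No two nonzero elements of that span are independent, so no splitting exists.

**The Gaussian case.** Theorem 1 also holds for $\alpha=2$, by linear regression. The classifications differ because Lemma 8(b) fails: in a Gaussian space every orthogonal projection is splitting, and such projections need not commute.
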